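\documentclass[superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}
\def\ev#1{\langle#1\rangle}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title{Optimal slow light in an arbitrary Markovian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absorption and noise that accompany slow light are minimized over all
periodic single-atom control, for atoms in an arbitrary Markovian environment.
We prove that the absorption and emission depths of a broadband delay line with
delay $\tau$ add up to at least $2\Gamma_*\tau$, where the rate $\Gamma_*$
depends only on the Lindblad operators. A pulse sequence attains this value in
the limit of large optical depth. For a $\Lambda$-system with fast optical decay
and any set of channels on the two lower states, $\Gamma_*$ is the geometric
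mean of the two middle roots of an explicit quartic. Depolarization and
amplitude damping give $\Gamma_*=1/T_2$. When dephasing dominates, $\Gamma_*$ is
of order $1/\sqrt{T_1T_2}$, so that the ground-state coherence time is not the
limit on the delay.
\end{abstract}
\maketitle

\section{Introduction}

Electromagnetically induced transparency (EIT) lets a weak probe pulse cross an
otherwise opaque gas of $\Lambda$-atoms at a very low group velocity
\cite{fleischhauer,hau}. While it is delayed, the pulse resides in the coherence
between the two lower atomic states. This makes EIT useful for optical buffers
and quantum memories. It also exposes the light to everything that disturbs
those states.

Tidstr\"om, Ericsson, Sj\"oqvist, and Andersson \cite{tidstrom} calculated the
susceptibility for a constant control field in the presence of dephasing,
depolarization, and amplitude damping. Comparing the channels at equal
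slow-down, they found that depolarization absorbs less than dephasing, and that
one damping channel amplifies. The quantum noise of the same delay line was
studied in Refs.~\cite{hsu,hetet}, and Ref.~\cite{hetet} showed that population
exchange adds excess noise. In these schemes the light is degraded once the
delay is comparable to the ground-state coherence time $T_2$. Pulse shaping
reduces the loss due to finite optical depth \cite{gorshkov}, and decoupling or
dressing suppresses static and slowly varying noise
\cite{viola,finkelstein,covolo}, but these methods leave Markovian decoherence in
place. In quantum metrology, the limits that Markovian noise imposes under
arbitrary control are known \cite{demkowicz,zhou}, and related bounds on
frequency-resolved response have been derived \cite{gu}. We are not aware of a
corresponding limit on optical delay.

In this paper, we find that limit. We allow any finite number of levels, any
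Lindblad operators, and any periodic control of the individual atoms, and we
obtain the exact minimum of absorption plus emission for a given broadband
delay. For the $\Lambda$-system we evaluate the minimum for the whole continuum
of ground-state channels. Our main tool is Lindblad's dissipation function
\cite{lindblad}, which also underlies the known constraints on relaxation rates
\cite{chruscinski}. The optimal scheme exploits the fact that directional noise
does less harm when the sensitive spin component is suitably oriented, as is
known from squeezed clocks and from frequency estimation \cite{leroux,chaves}.

Section II expresses absorption, emission, and delay through one atomic operator.
Section III describes the $\Lambda$-system and its channels, with
continuous-wave EIT as a reference. Section IV contains the optimal trade-off,
its closed form, and a comparison of the channels. Conclusions follow, and three
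appendices contain the longer derivations.

\section{Controlled open system}
\label{sec:general}

Consider an atom with finitely many levels. In the Heisenberg picture, its
environment contributes the generator \cite{lindblad,gorini}
\begin{equation}
\mathcal L_0(X)=\sum_k\Big(L_k^\dagger XL_k-\tfrac12\{L_k^\dagger L_k,X\}\Big).
\end{equation}
The operators $L_k$ include spontaneous emission. They are constant in the
rotating frame and cannot be switched off. The probe couples to the atom through
a non-zero traceless lowering operator $\sigma$.

Each atom may carry a finite classical register. States and observables are then
block diagonal, with one atomic matrix for each value of the register. The
allowed control consists of
\begin{itemize}
\item[(i)] any piecewise continuous Hamiltonian and any additional Lindblad terms
that preserve the block structure;
\item[(ii)] finitely many instantaneous quantum operations per period, such as
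pulses, optical pumping, and measurements on the atom followed by feedback;
\item[(iii)] gating of the probe coupling, $\sigma\to s_t=g\sigma$, where the
complex factor $g$, $|g|\le1$, may depend on time and on the register.
\end{itemize}
The control has some period $T$, and constant control is a special case. We
assume that the atom forgets its initial state: the one-period propagator has the
simple eigenvalue 1 and no other eigenvalue on the unit circle. Expectation
values in the asymptotic periodic state are written $\ev{\cdot}_t$, and a bar
denotes the average over a period.

Let $\Lambda_{t,t'}$, $t\le t'$, be the Heisenberg propagator without the probe.
For probe detuning $\omega$, define
\begin{equation}
\label{eq:X}
X_t(\omega)=\int_t^\infty dt'\,e^{i\omega(t'-t)}
\Lambda_{t,t'}\big(s_{t'}-\ev{s_{t'}}_{t'}\big),\qquad
\beta=\overline{\ev{X_ts_t^\dagger}_t},\qquad
\alpha=\overline{\ev{s_t^\dagger X_t}_t}.
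\end{equation}
The integral converges exponentially, $X_t$ is periodic, and $\ev{X_t}_t=0$. By
the regression theorem, $2\re\beta$ and $2\re\alpha$ are the absorption and
emission spectra. Linear response to the Hamiltonian
$-\hbar\Omega_be^{-i\omega t}s_t^\dagger+\mathrm{h.c.}$ gives the susceptibility
\cite{mollow}
\begin{equation}
\chi(\omega)=i\kappa\,[\beta(\omega)-\alpha(\omega)],
\end{equation}
where $\kappa$ is proportional to the density of atoms.

We use the standard linear propagation theory for independent atoms, each weakly
coupled to the probe mode \cite{fleischhauer,hetet}. A medium of length $\ell$
multiplies the field by $e^{-\mathcal N(\beta-\alpha)}$, where
$\mathcal N=\kappa k_0\ell/2$ and $k_0$ is the wave number. The mean photon number
per mode obeys $d\bar n/d\mathcal N=-2\bar n\,\re\beta+2(\bar n+1)\re\alpha$. The
phase shift, absorption depth, and emission depth are therefore
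\begin{equation}
\label{eq:depths}
\phi=-\mathcal N\,\im(\beta-\alpha),\qquad
d_a=2\mathcal N\,\re\beta,\qquad d_e=2\mathcal N\,\re\alpha ,
\end{equation}
and the delay is the slope of $\phi(\omega)$. If the medium contains differently
controlled atoms, their contributions to Eq.~(\ref{eq:depths}) add. The medium is
stationary when the control cycles in each thin slice are uniformly staggered in
time. We call it phase insensitive when the mean dipole and the response to
$\Omega_b^*$ vanish. In other cases Eq.~(\ref{eq:depths}) describes the
phase-insensitive part of the response.

The net absorption $d_a-d_e$ does not measure the quality of a delay line, since
gain can cancel loss while adding noise. We use instead the \emph{noise depth}
\begin{equation}
\mathcal D=d_a+d_e .
\end{equation}
For a uniform medium with transmission $\mathcal T$ that emits $\bar n$ photons
per mode for vacuum input, the photon number equation gives
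$\mathcal D=(2\bar n+1-\mathcal T)\ln\mathcal T/(\mathcal T-1)$. Thus
$\mathcal D=-\ln\mathcal T$ for pure loss, and $\mathcal D=2\bar n$ at unit
transmission.

We now relate the three quantities in Eq.~(\ref{eq:depths}). Let $\mathcal L_t$
be the full generator, with Lindblad operators $K$ that include the $L_k$, and
let $\Phi_j$ be the Heisenberg maps of the instantaneous operations at times
$t_j$. Equation~(\ref{eq:X}) implies
\begin{equation}
\label{eq:eom}
\dot X_t=-i\omega X_t-\mathcal L_t(X_t)-s_t+\ev{s_t}_t,\qquad
X_{t_j^-}=\Phi_j(X_{t_j^+}).
\end{equation}
For any operators $U$ and $V$, expansion of the commutators gives
\cite{lindblad}
\begin{equation}
\label{eq:dissipation}
\mathcal L_t(U^\dagger V)-\mathcal L_t(U^\dagger)V-U^\dagger\mathcal L_t(V)
=\sum_K[U,K]^\dagger[V,K].
\end{equation}
For periodic operators $U_t$ and $V_t$, define
\begin{equation}
\label{eq:Q}
\mathcal Q(U,V)=\overline{\sum_K\ev{[U_t,K]^\dagger[V_t,K]}_t}
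+\frac1T\sum_j\big\langle\Phi_j(U^\dagger V)-\Phi_j(U)^\dagger\Phi_j(V)
\big\rangle_{t_j^-},
\end{equation}
where $U$ and $V$ in the last sum are taken at $t_j^+$. Each term is a positive
semidefinite Hermitian form. For the last sum this follows from the Schwarz
inequality $\Phi(U^\dagger U)\ge\Phi(U)^\dagger\Phi(U)$ for unital completely
positive maps \cite{choi}.

Put $X=X_t(\omega_1)$ and $Y=X_t(\omega_2)$. Between the operations,
Eqs.~(\ref{eq:eom}) and (\ref{eq:dissipation}) give
\[
\frac{d}{dt}\ev{XY^\dagger}_t=\sum_K\ev{[X^\dagger,K]^\dagger[Y^\dagger,K]}_t
-i(\omega_1-\omega_2)\ev{XY^\dagger}_t-\ev{Xs_t^\dagger}_t-\ev{s_tY^\dagger}_t .
\]
The jumps of $\ev{XY^\dagger}_t$ at the times $t_j$ are the terms in the last sum
of $\mathcal Q(X^\dagger,Y^\dagger)$. The total change over a period vanishes. The
same reasoning applies to $\ev{Y^\dagger X}_t$, and we obtain
\begin{align}
\beta(\omega_1)+\beta(\omega_2)^*&=\mathcal Q(X^\dagger,Y^\dagger)
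-i(\omega_1-\omega_2)\overline{\ev{XY^\dagger}_t},\nonumber\\
\alpha(\omega_1)+\alpha(\omega_2)^*&=\mathcal Q(Y,X)
-i(\omega_1-\omega_2)\overline{\ev{Y^\dagger X}_t}.
\end{align}
Setting $\omega_1=\omega_2$ yields
\begin{equation}
\label{eq:dade}
d_a(\omega_1)=\mathcal N\mathcal Q(X^\dagger,X^\dagger),\qquad
d_e(\omega_1)=\mathcal N\mathcal Q(X,X),
\end{equation}
while the imaginary part of the difference of the two identities is
\begin{equation}
\label{eq:phase}
\phi(\omega_1)-\phi(\omega_2)=\mathcal N(\omega_1-\omega_2)\,
\re\overline{\ev{[X,Y^\dagger]}_t}
-\mathcal N\,\im\big[\mathcal Q(X^\dagger,Y^\dagger)-\mathcal Q(Y,X)\big].
\end{equation}

Delay thus requires that $X$ fail to commute with $X^\dagger$, whereas absorption
and emission arise when $X$ fails to commute with the Lindblad operators. We
compare the two through the rate
\begin{equation}
\label{eq:Gstar}
\Gamma_*=\inf_{\psi,X}
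\frac{q_\psi(X)+q_\psi(X^\dagger)}{2\,|\bra\psi[X,X^\dagger]\ket\psi|},\qquad
q_\psi(X)=\sum_k\big\|[X,L_k]\psi\big\|^2 .
\end{equation}
Here $\psi$ is a pure state and $X$ is a matrix of the atom alone, with non-zero
denominator. Write $X=P+iP'$ with Hermitian $P$ and $P'$, and optimize their
relative scale. This shows that $\Gamma_*$ is the best constant in the
uncertainty relation
\begin{equation}
\label{eq:uncertainty}
\sqrt{q_\psi(P)\,q_\psi(P')}\ \ge\ \Gamma_*\,|\bra\psi[P,P']\ket\psi| .
\end{equation}

\section{Open $\Lambda$-system}
\label{sec:lambda}

We follow the notation of Ref.~\cite{tidstrom}. The lower states $\ket b$ and
$\ket c$ span the subspace $V$, and $\sigma=\ket b\bra a$. The upper state decays
through $\sqrt{\gamma_b}\ket b\bra a$ and $\sqrt{\gamma_c}\ket c\bra a$, with
$\gamma_b,\gamma_c>0$ and $\gamma=\gamma_b+\gamma_c$. The remaining Lindblad
operators $J_k$ are arbitrary $2\times2$ matrices acting in $V$.

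Let $\bs\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be the Pauli matrices on $V$,
with $\lambda_3=\ket b\bra b-\ket c\bra c$. The $J_k$ generate an equation for the
Bloch vector $\bs r=\ev{\bs\lambda}$ of the form
\begin{equation}
\label{eq:bloch}
\dot{\bs r}=-M\bs r+\bs b+\bs h\times\bs r ,
\end{equation}
with $M$ real and symmetric. The channels of Ref.~\cite{tidstrom} are built from
$\sqrt{\eta_x}\lambda_1$, $\sqrt{\eta_y}\lambda_2$, $\sqrt{\eta_z}\lambda_3$,
$\sqrt{\eta_{bc}}\ket b\bra c$, and $\sqrt{\eta_{cb}}\ket c\bra b$. With
$\eta_\pm=\eta_{bc}\pm\eta_{cb}$, they give $\bs b=(0,0,\eta_-)$ and
$M=\mathrm{diag}(\Gamma_x,\Gamma_y,\Gamma_z)$, where
\begin{equation}
\label{eq:rates}
\Gamma_x=2(\eta_y+\eta_z)+\tfrac12\eta_+,\qquad
\Gamma_y=2(\eta_x+\eta_z)+\tfrac12\eta_+,\qquad
\Gamma_z=2(\eta_x+\eta_y)+\eta_+ .
\end{equation}
Depolarization is $\eta_x=\eta_y=\eta_z=\eta/3$, and population exchange is
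$\eta_{bc}=\eta_{cb}$.

As a reference, consider continuous-wave EIT at resonance, with
$H=-\hbar\Omega_c(\ket a\bra c+\ket c\bra a)$ and real $\Omega_c\ne0$. Without the
$J_k$, the atom relaxes to $\ket b$, and $X(0)=(i/\Omega_c)\ket b\bra c$. Both
forms in Eq.~(\ref{eq:dade}) then vanish, and Eq.~(\ref{eq:phase}) gives the
delay $\tau=\mathcal N/\Omega_c^2$.

The steady state and $X(0)$ are analytic in the strength of the ground-state
noise. Since $X(0)$ and $X(0)^\dagger$ are null vectors of the unperturbed form
$\mathcal Q$, their corrections enter Eq.~(\ref{eq:dade}) only at second order.
To first order, the population balance of $\ket b$ reads $\gamma_b\rho_{aa}=w$,
where $w=\sum_k|\bra cJ_k\ket b|^2$. Hence
\begin{align}
d_a&=\tau\Big[\sum_k\big(|\bra bJ_k\ket b-\bra cJ_k\ket c|^2
+|\bra bJ_k\ket c|^2\big)+\gamma_b\rho_{aa}\Big]=\tau\,(M_{11}+M_{22}),
\nonumber\\
d_e&=\tau\,[\,w+\gamma_c\rho_{aa}]=\tau\,w\gamma/\gamma_b ,
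\label{eq:cw}
\end{align}
to first order in the rates, for any set of channels. For $\gamma_b=\gamma_c$,
the value of $\Omega_c^2\,\im\chi(0)/\kappa=(d_a-d_e)/2\tau$ is $2\eta_z$ for
dephasing, $\eta_{bc}/2$ and $-\eta_{cb}/2$ for the two damping channels, $0$ for
population exchange, and $2\eta/3$ for depolarization. To this order, these are
the five line-center values found in Ref.~\cite{tidstrom}.

\section{Results}

We begin with a bound that holds for any atom and any control.

\emph{Lower bound.} Let $\omega_1$ and $\omega_2$ be two frequencies at a
distance $W>0$. Let $\tau=[\phi(\omega_1)-\phi(\omega_2)]/(\omega_1-\omega_2)$ be
the mean delay between them. Every medium of Sec.~\ref{sec:general} satisfies
\begin{equation}
\label{eq:lower}
\frac{\mathcal D(\omega_1)+\mathcal D(\omega_2)}{2}\ \ge\
\frac{2\Gamma_*|\tau|}{1+2\Gamma_*/W}.
\end{equation}

To prove this, we may assume $\Gamma_*>0$. For a periodic operator $U_t$, put
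$S(U)=\mathcal Q(U,U)+\mathcal Q(U^\dagger,U^\dagger)$ and
$C(U)=\overline{\ev{[U_t,U_t^\dagger]}_t}$. At each time, the state is a mixture
of pure atomic states with definite register values. We apply
Eq.~(\ref{eq:Gstar}) to each of them. The terms of Eq.~(\ref{eq:Q}) that do not
contain the $L_k$ are non-negative, so
\[
2\Gamma_*|C(U)|\le S(U).
\]
The form $S$ obeys the parallelogram law. With $X$ and $Y$ as in
Eq.~(\ref{eq:phase}), it follows that
\[
\big|\re\overline{\ev{[X,Y^\dagger]}_t}\big|=\tfrac14|C(X+Y)-C(X-Y)|
\le\frac{S(X)+S(Y)}{4\Gamma_*}.
\]
Positivity of $\mathcal Q$ also gives
$|\mathcal Q(X^\dagger,Y^\dagger)|+|\mathcal Q(Y,X)|\le\frac12[S(X)+S(Y)]$. By
Eq.~(\ref{eq:dade}), $\mathcal NS(X)=\mathcal D(\omega_1)$ and
$\mathcal NS(Y)=\mathcal D(\omega_2)$. Equation~(\ref{eq:phase}) now yields
\[
|\phi(\omega_1)-\phi(\omega_2)|\le
\frac{\mathcal D(\omega_1)+\mathcal D(\omega_2)}{2}
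\Big(\frac{W}{2\Gamma_*}+1\Big).
\]
This inequality can be summed over differently controlled atoms, and
Eq.~(\ref{eq:lower}) follows.

\emph{Attainability.} For any $\tau>0$, $W>0$, and $\epsilon>0$, there is a
stationary, phase-insensitive medium and a constant $\phi_0$ such that
\begin{equation}
\label{eq:upper}
|\phi(\omega)-\phi_0-\omega\tau|\le\epsilon,\qquad
\mathcal D(\omega)\le2\Gamma_*\tau+\epsilon\qquad\text{for }|\omega|\le W/2 .
\end{equation}
Its net gain satisfies $d_e-d_a\le2\Gamma_*\tau+\epsilon$ at every frequency, so
the construction does not rely on large amplification outside the band.

The medium is constructed in Appendix~\ref{app:cycle}. Each atom runs a short
cycle of Ramsey type. It is prepared in $\psi$, couples briefly to the probe
through $-X$, waits, and then couples through $+X$. The second interaction
returns the stored amplitude to the light, after which the atom can be reset
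without harm.

Equations~(\ref{eq:lower}) and (\ref{eq:upper}) together determine the optimum.
The least noise depth of an ideal delay $\tau$ over a bandwidth $W$ lies between
$2\Gamma_*\tau/(1+2\Gamma_*/W)$ and $2\Gamma_*\tau$. For a broadband line,
$W/\Gamma_*\to\infty$, it is exactly
\begin{equation}
\label{eq:optimum}
\mathcal D_{\min}=2\Gamma_*\tau .
\end{equation}

\emph{Closed form for the $\Lambda$-system.} Let $\Gamma_V$ be the infimum in
Eq.~(\ref{eq:Gstar}) with $\psi$ and $X$ restricted to $V$. For any operators
$J_k$, the quartic equation
\begin{equation}
\label{eq:quartic}
x\,\det(M-x)=\tfrac14\,\bs b\cdot\mathrm{adj}(M-x)\,\bs b ,
\end{equation}
where adj denotes the adjugate, has four real roots $x_0\le x_1\le x_2\le x_3$,
and
\begin{equation}
\label{eq:GV}
\Gamma_V=\sqrt{x_1x_2}.
\end{equation}
The upper state changes this value only slightly:
\begin{equation}
\label{eq:excited}
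\frac{\Gamma_V}{\big(\sqrt{1+\vartheta}+2\sqrt\vartheta\,\big)^2}
\le\Gamma_*\le\Gamma_V,\qquad
\vartheta=\frac{\big\|\sum_kJ_k^\dagger J_k\big\|}{\min(\gamma_b,\gamma_c)} .
\end{equation}
These statements are derived in Appendices~\ref{app:quartic} and
\ref{app:excited}. In EIT media the ground-state rates are far below the optical
ones, so $\vartheta\ll1$ and $\Gamma_*\simeq\Gamma_V$.

Let us evaluate Eq.~(\ref{eq:GV}). If $\bs b=0$, the roots are zero and the
eigenvalues of $M$. Then $\Gamma_V$ is the geometric mean of the two slowest Bloch
relaxation rates.

If $M$ is positive definite and $\bs b\ne0$, zero is not a root, and hence
$\Gamma_V>0$. If $M$ has a null vector $\bs v$, then all $J_k$ commute with
$\bs v\cdot\bs\lambda$, because
$4\bs v\cdot M\bs v=\sum_k\|[\bs v\cdot\bs\lambda,J_k]\|_{\mathrm{HS}}^2$, and
Eq.~(\ref{eq:uncertainty}) gives $\Gamma_*=\Gamma_V=0$. The optimal rate therefore
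vanishes exactly when the ground-state noise is pure dephasing about one axis, or
is absent.

For any combination of the channels in Eq.~(\ref{eq:rates}), the quartic
factorizes. Its roots are $\Gamma_x$, $\Gamma_y$, and
\begin{equation}
\Gamma_\pm=\tfrac12\Big(\Gamma_z\pm\sqrt{\Gamma_z^2-\eta_-^2}\Big).
\end{equation}
Since $\Gamma_-\le|\eta_-|/2\le\min(\Gamma_x,\Gamma_y)$, the smallest root is
$\Gamma_-$. Thus $\Gamma_V$ is the geometric mean of the two smallest of
$\Gamma_x$, $\Gamma_y$, and $\Gamma_+$.

When $\eta_x=\eta_y$, let $w=\eta_{cb}+2\eta_x$ and $w'=\eta_{bc}+2\eta_x$ be the
total rates out of $\ket b$ and $\ket c$. Then $\Gamma_z=1/T_1=w+w'$ and
$\Gamma_x=\Gamma_y=1/T_2=1/(2T_1)+\Gamma_\varphi$, where $\Gamma_\varphi=2\eta_z$
is the pure dephasing rate. We find
\begin{equation}
\label{eq:T1T2}
\Gamma_V=\begin{cases}
1/T_2, & \Gamma_\varphi\le\sqrt{ww'},\\[4pt]
\big(\sqrt w+\sqrt{w'}\big)/\sqrt{2T_2}, & \Gamma_\varphi\ge\sqrt{ww'}.
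\end{cases}
\end{equation}
Below the threshold $\Gamma_\varphi=\sqrt{ww'}$, no allowed control overcomes the
coherence time, apart from the small correction in Eq.~(\ref{eq:excited}). Above
it, $\Gamma_V$ lies between $1/\sqrt{2T_1T_2}$ and $1/\sqrt{T_1T_2}$. For
example, if $w=w'$ and $T_1=100\,T_2$, the delay at a given noise depth can be
about ten times that of continuous-wave EIT.

In this example the optimal choice is
\begin{equation}
\ket\psi=\frac{\ket b+\ket c}{\sqrt2},\qquad
X=\zeta\lambda_3-\frac{i}{\zeta}\lambda_2,\qquad \zeta^4=\frac{T_1}{T_2}.
\end{equation}
The atoms sit on the equator of the Bloch sphere. One field quadrature is stored
with reduced amplitude in the long-lived population difference. The other is
stored with increased amplitude in the short-lived phase.

\begin{table}[t]
\caption{The channels of Ref.~\cite{tidstrom} at equal $T_2$, for
$\gamma_b=\gamma_c$, in units of $2\tau/T_2$. The first two numerical columns
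follow from Eq.~(\ref{eq:cw}). The last follows from Eqs.~(\ref{eq:optimum}) and
(\ref{eq:T1T2}) for $\vartheta\to0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Channel & $d_a-d_e$, continuous wave & $\mathcal D$, continuous wave &
$\mathcal D_{\min}$\\
\hline
Dephasing & $1$ & $1$ & $0$\\
Damping $b\leftarrow c$ & $1$ & $1$ & $1$\\
Depolarization & $1/2$ & $3/2$ & $1$\\
Population exchange & $0$ & $2$ & $1$\\
Damping $c\leftarrow b$ & $-1$ & $3$ & $1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the channels at equal $T_2$, which is the normalization
used in Ref.~\cite{tidstrom} to match the slow-down factors. The first numerical
column reproduces the ranking found there. The second shows that the lower net
absorption of the last three channels is paid for by emission. The third shows
what control can achieve. Dephasing and $b\leftarrow c$ damping look identical in
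continuous-wave EIT, yet dephasing can be removed entirely, while for damping the
continuous-wave scheme is already optimal.

\section{Conclusions}

For independent atoms in any Markovian environment, the least absorption plus
emission of a broadband delay line is $2\Gamma_*\tau$, where $\Gamma_*$ is the
best constant in an uncertainty relation for the dissipation. For the
$\Lambda$-system with fast optical decay, this constant follows from the Bloch
equation through a quartic. It equals $1/T_2$ for depolarization and amplitude
damping, and is of order $1/\sqrt{T_1T_2}$ when dephasing dominates.

The lower bound holds at any optical depth, but it is weak for bandwidths below
$\Gamma_*$. The matching construction is asymptotic. It needs fast pulses and a
large optical depth, and we have not minimized these resources. Entangling
operations between atoms and noiseless quantum ancillas are outside the model.

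\appendix

\section{The optimal cycle}
\label{app:cycle}

Choose $\psi$ and $X$ that come close to the infimum in Eq.~(\ref{eq:Gstar}). We
may take $X$ traceless. Exchanging $X$ and $X^\dagger$ if necessary, we may also
take $C_0=\ev{[X,X^\dagger]}>0$. In this Appendix, brackets without a subscript
refer to $\psi$.

Unitary conjugation acts irreducibly on the traceless matrices, so they are
spanned by the matrices $U^\dagger\sigma U$. After rescaling $X$, there is
therefore a finite decomposition
\begin{equation}
X=\sum_jp_j\,e^{i\theta_j}U_j^\dagger\sigma U_j,\qquad p_j>0,\quad\sum_jp_j=1 .
\end{equation}
The cycle has period $T=t_0+\delta$, with $\delta<t_0$. The Hamiltonian vanishes
between pulses.
\begin{enumerate}
\item At $t=0$, reset the atom to $\psi$. Draw $z$ uniformly from
$\{1,i,-1,-i\}$ and keep it in the register.
\item Divide the window $0<t<\delta$ into $\nu$ equal slots. In each slot, draw
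$j$ independently with probability $p_j$. Apply $U_j$ at the start of the slot
and $U_j^\dagger$ at its end, and use $g=-ze^{i\theta_j}$ in between.
\item For $\delta<t<t_0$, set $g=0$.
\item For $t_0<t<t_0+\delta$, repeat step 2 with $g=+ze^{i\theta_j}$.
\end{enumerate}
The reset makes the one-period propagator of rank one. The average over $z$
removes the mean dipole, the response to $\Omega_b^*$, and all correlations
between different cycles. With uniformly staggered cycles, the medium is
stationary and phase insensitive.

In the frame that follows the pulses, the coupling operator in a slot is
$\mp ze^{i\theta_j}U_j^\dagger\sigma U_j$, whose mean over $j$ is $\mp zX$. The
propagator over any part of a window differs from the identity by $O(\delta)$.
Consider times $t<t'$ in different slots. Up to $O(\delta)$, the correlation
$\ev{s(t')s^\dagger(t)}$ then equals $R_0$ if both times lie in the first window,
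$R_1$ if both lie in the second, and $-R_{01}$ if one lies in each, where
\begin{equation}
R_0=\ev{XX^\dagger},\qquad R_1=\ev{e^{t_0\mathcal L_0}(XX^\dagger)},\qquad
R_{01}=\ev{e^{t_0\mathcal L_0}(X)\,X^\dagger}.
\end{equation}
Pairs of times in the same slot have total area $\delta^2/\nu$. Integration in
Eq.~(\ref{eq:X}) gives, uniformly for all real $\omega$,
\begin{equation}
\label{eq:betacycle}
\frac{T\beta}{\delta^2}=f\,(R_0+R_1)-Fe^{i\omega t_0}R_{01}+O(\delta+1/\nu),
\qquad f=\int_0^1(1-y)e^{i\omega\delta y}dy ,
\end{equation}
with $F=2\re f=[\sin(\omega\delta/2)/(\omega\delta/2)]^2$. The same formula holds
for $\alpha$ with $R_0'=\ev{X^\dagger X}$,
$R_1'=\ev{e^{t_0\mathcal L_0}(X^\dagger X)}$, and
$R_{01}'=\ev{X^\dagger e^{t_0\mathcal L_0}(X)}$. Expanding in $t_0$ and using
Eq.~(\ref{eq:dissipation}), we find
\begin{align}
\tfrac12(R_0+R_1)-\re R_{01}&=\tfrac12t_0\,q_\psi(X^\dagger)+O(t_0^2),\nonumber\\
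\tfrac12(R_0'+R_1')-\re R_{01}'&=\tfrac12t_0\,q_\psi(X)+O(t_0^2).
\label{eq:expand}
\end{align}

Take first $\delta\to0$ and $\nu\to\infty$, and then $t_0\to0$. Uniformly for
$|\omega|\le W/2$,
\begin{align}
\beta/\delta^2&\to\tfrac12q_\psi(X^\dagger)-i\omega\ev{XX^\dagger}
-i\,\im\ev{\mathcal L_0(X)X^\dagger},\nonumber\\
\alpha/\delta^2&\to\tfrac12q_\psi(X)-i\omega\ev{X^\dagger X}
-i\,\im\ev{X^\dagger\mathcal L_0(X)}.
\end{align}
With $\mathcal N=\tau/(C_0\delta^2)$, Eq.~(\ref{eq:depths}) becomes
$\phi\to\phi_0+\omega\tau$, $d_a\to\tau q_\psi(X^\dagger)/C_0$, and
$d_e\to\tau q_\psi(X)/C_0$. This proves Eq.~(\ref{eq:upper}).

For arbitrary $\omega$, put $Z=R_{01}-R_{01}'=C_0+O(t_0)$.
Equations~(\ref{eq:betacycle}) and (\ref{eq:expand}) give
\[
\frac{T\,\re(\beta-\alpha)}{\delta^2}=F\Big\{\frac{t_0}{2}
\big[q_\psi(X^\dagger)-q_\psi(X)\big]+(1-\cos\omega t_0)\re Z
+\sin\omega t_0\,\im Z+O(t_0^2)\Big\}+O(\delta+1/\nu).
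\]
For small $t_0$ we have $\re Z\ge C_0/2$ and $\im Z=O(t_0)$. Since
$1-\cos y\ge\frac12\sin^2y$, the two terms containing $Z$ have a sum that is
bounded below by $-O(t_0^2)$. As $0\le F\le1$, it follows that
$d_e-d_a\le\tau q_\psi(X)/C_0+o(1)$ uniformly in $\omega$. This gives the stated
bound on the gain.

\section{Derivation of the quartic}
\label{app:quartic}

Let $\psi\in V$ have the unit Bloch vector $\bs n$. Spontaneous emission does not
contribute to $q_\psi(X)$ when $X$ acts in $V$. For $P=\bs v\cdot\bs\lambda$ with
real $\bs v$, the operator $P^2$ is a multiple of the identity on $V$.
Equations~(\ref{eq:dissipation}) and (\ref{eq:bloch}) then give
\begin{equation}
\label{eq:qbloch}
q_\psi(P)=-\bra\psi\{P,\mathcal L_0(P)\}\ket\psi
=2\big[\bs v\cdot M\bs v-(\bs n\cdot\bs v)(\bs b\cdot\bs v)\big].
\end{equation}
Up to a multiple of the identity, $X=(\bs v+i\bs v')\cdot\bs\lambda$, and
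$\bra\psi[X,X^\dagger]\ket\psi=4\,\bs n\cdot(\bs v\times\bs v')$.

On four-vectors $u=(u_0,\bs v)$, introduce the quadratic forms
\begin{equation}
G(u)=\bs v\cdot M\bs v-u_0\,\bs b\cdot\bs v,\qquad N(u)=|\bs v|^2-u_0^2 .
\end{equation}
The use of a Minkowski metric for qubit problems is familiar from the Lorentz
normal form \cite{verstraete}. Put $u=(\bs n\cdot\bs v,\bs v)$ and
$u'=(\bs n\cdot\bs v',\bs v')$. On such vectors, $N$ is the squared length of the
part of $\bs v$ orthogonal to $\bs n$. The Gram determinant of $u$ and $u'$ with
respect to $N$ is therefore $\Delta=[\bs n\cdot(\bs v\times\bs v')]^2$, and the
ratio in Eq.~(\ref{eq:Gstar}) equals
\begin{equation}
\label{eq:ratio}
\frac{G(u)+G(u')}{2\sqrt\Delta}.
\end{equation}
When $\Delta\neq0$, the vectors $u$ and $u'$ span a spacelike plane, i.e., a plane
on which $N$ is positive definite. Conversely, the $N$-orthogonal complement of
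any spacelike plane contains a null vector $(1,\bs n)$. Every such plane thus
lies in a hyperplane $u_0=\bs n\cdot\bs v$. Hence $\Gamma_V$ is the infimum of
Eq.~(\ref{eq:ratio}) over all bases of all spacelike planes.

If $N(u)\ge0$, there is a unit vector $\bs n$ with $\bs n\cdot\bs v=u_0$, and
Eq.~(\ref{eq:qbloch}) shows that $G(u)\ge0$. We first replace $M$ by
$M+\epsilon$, with $\epsilon>0$, so that $G(u)>0$ for all such $u\ne0$. Finsler's
lemma \cite{finsler} states that if a real quadratic form $G$ is positive on the
non-zero vectors with $N(u)=0$, then $G-xN$ is positive definite for some real
$x$. The forms $G$ and $N$ can then be diagonalized together. In a suitable basis
$e_0,\dots,e_3$, with coordinates $\xi_i$,
\begin{equation}
N=-\xi_0^2+\xi_1^2+\xi_2^2+\xi_3^2,\qquad
G=-x_0\xi_0^2+x_1\xi_1^2+x_2\xi_2^2+x_3\xi_3^2 .
\end{equation}
Definiteness of $G-xN$ allows the ordering $x_0<x_1\le x_2\le x_3$, and
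$x_1=G(e_1)>0$. The $x_i$ are the roots of
\[
\det(G-xN)=\det\begin{pmatrix}x&-\bs b^{\mathrm T}/2\\-\bs b/2&M-x\end{pmatrix}=0,
\]
which is Eq.~(\ref{eq:quartic}).

On a spacelike plane, let $y_1\le y_2$ be the eigenvalues of $G$ relative to $N$.
The Gram determinant of $u$ and $u'$ with respect to $G$ is $y_1y_2\Delta$, and
it does not exceed $G(u)G(u')$. Equation~(\ref{eq:ratio}) is therefore at least
$\sqrt{y_1y_2}$. Since $G-x_1N\ge0$, we have $y_1\ge x_1$. The plane contains a
non-zero vector with $\xi_1=0$, on which $G-x_2N\ge0$, and so $y_2\ge x_2$. The
value $\sqrt{x_1x_2}$ is attained by $u=e_1/\sqrt{x_1}$ and $u'=e_2/\sqrt{x_2}$.
This proves Eq.~(\ref{eq:GV}) for $\epsilon>0$.

For fixed $u$ and $u'$, Eq.~(\ref{eq:ratio}) decreases continuously as
$\epsilon\downarrow0$, so the infimum converges to its value at $\epsilon=0$. The
roots of the quartic are continuous in $\epsilon$ as well. They remain real in the
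limit, and Eq.~(\ref{eq:GV}) holds in general.

\section{Effect of the upper state}
\label{app:excited}

The inequality $\Gamma_*\le\Gamma_V$ holds by definition. For the other
direction, let $\eta_0=\|\sum_kJ_k^\dagger J_k\|$ and
$\gamma_0=\min(\gamma_b,\gamma_c)$. Write $\psi=\psi_V+\psi_a\ket a$, with
$\psi_V=\|\psi_V\|\,e$ for a unit vector $e\in V$.

Let $P$ be Hermitian, and let $P_V$ be its block on $V$. Adding a multiple of the
identity changes neither side of Eq.~(\ref{eq:uncertainty}), so we assume
$\bra eP\ket e=0$. Then
\[
P\psi=P_V\psi_V+y+\mu\ket a ,
\]
where $y$ is the component of $\psi_aP\ket a$ in $V$, and $\mu=\bra aP\ket\psi$.
Split $q=q_\psi(P)$ into the part $q_r$ from spontaneous emission and the part
$q_J$ from the $J_k$. Let $q_V=\sum_k\|[P_V,J_k]\psi_V\|^2$.

For $j=b,c$ we have $[P,\ket j\bra a]\psi=\psi_aP\ket j-\mu\ket j$. Summing the
squared norms gives
\begin{equation}
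\label{eq:c1}
q_r/\gamma_0\ \ge\ \|y\|^2+\|\psi_aP_V-\mu\|_{\mathrm{HS}}^2\ \ge\ \|y\|^2+|\mu|^2 .
\end{equation}
The component of $[P,J_k]\psi$ in $V$ is $[P_V,J_k]\psi_V-J_ky$. Therefore
\begin{equation}
\label{eq:c2}
\sqrt{q_V}\le\sqrt{q_J}+\sqrt{\eta_0}\,\|y\|
\le\sqrt{q_J}+\sqrt{\vartheta q_r}\le\sqrt{(1+\vartheta)\,q}.
\end{equation}

Let $P'$ be a second Hermitian operator, shifted in the same way, and mark its
quantities with primes. The two-level form of Eq.~(\ref{eq:uncertainty}) is
homogeneous in $\psi_V$ and reads
\begin{equation}
\label{eq:c3}
2\Gamma_V\,\big|\im\ev{P_V\psi_V|P_V'\psi_V}\big|\le\sqrt{q_Vq_V'} .
\end{equation}
The vector $P_V\psi_V$ is orthogonal to $e$. Choose for $P'_V$ the Pauli matrix
that maps $e$ to $i$ times the unit vector along $P_V\psi_V$. Then
$q_V'\le4\eta_0\|\psi_V\|^2$, and Eq.~(\ref{eq:c3}) gives
\begin{equation}
\label{eq:c4}
\Gamma_V\|P_V\psi_V\|\le\sqrt{\eta_0q_V}.
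\end{equation}
Taking $\psi\in V$ and a Pauli matrix for $P_V$ in Eq.~(\ref{eq:c4}) also shows
that $\Gamma_V\le2\eta_0$.

For general $P$ and $P'$, we now expand
$|\bra\psi[P,P']\ket\psi|=2|\im\ev{P\psi|P'\psi}|$ and use
Eqs.~(\ref{eq:c1})--(\ref{eq:c4}):
\begin{align}
\Gamma_V|\bra\psi[P,P']\ket\psi|
&\le\sqrt{q_Vq_V'}+2\sqrt{\vartheta q_Vq'}+2\sqrt{\vartheta q_V'q}
+4\vartheta\sqrt{qq'}\nonumber\\
&\le\big(\sqrt{1+\vartheta}+2\sqrt\vartheta\,\big)^2\sqrt{qq'} .
\end{align}
Since $\Gamma_*$ is the best constant in Eq.~(\ref{eq:uncertainty}), this proves
Eq.~(\ref{eq:excited}).

\end{document}
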